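# Radiative Breaking with Pseudogoldstone Higgs Doublets: a Gap in $r$ and its Relation to $\tan\beta$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve analytically the conditions for radiative electroweak (EW) breaking in the supersymmetric $SU(3)_c\times SU(3)_L\times SU(3)_R$ model with pseudogoldstone higgs doublets. The scalar and gaugino masses are universal, while the trilinear couplings and phases are arbitrary. Ananthanarayan and Shafi found numerically that $r\equiv\sqrt{\mu_{1,2}^2/\mu_3^2}$, evaluated at the GUT scale, can lie close to unity, and that small $\tan\beta$ does not bound $r$. Both conclusions change when the boundary conditions of the model are imposed in full, for the measured top mass and superpartners of 1–10 TeV. At one loop, with the bottom and tau Yukawa couplings neglected, every solution has $r>1.5$, $0.7r^2<\tan\beta<1.8r^2$ and $|\mu|<0.78\,m_A\cos\beta$. Keeping all three couplings, for $\tan\beta\ge15$ and under stated conditions, either $r<1.05$ or $\tan\beta<4.7r^2$.

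## 1 Introduction

The higgs doublets of the minimal supersymmetric standard model (MSSM) can stay light in a grand unified theory if they are pseudogoldstones of an accidental symmetry [1]. The mass parameters $\mu_1^2,\mu_2^2,\mu_3^2$ of the higgs potential are then equal at the GUT scale $M_G$. In the $(SU(3))^3$ version [2,3], a tree level top mass requires the up-type doublet to mix with a heavy one, and $r=\sqrt{\mu_{1,2}^2/\mu_3^2}$ departs from unity.

Ananthanarayan and Shafi [3] studied radiative breaking in this model by a numerical scan. They obtained $r$ as low as about 1.05, found $1\lesssim\tan\beta\lesssim5$ for $r\le1.15$, and found that $r$ can be very large at small $\tan\beta$. Near Yukawa unification their lower limit was $r\approx1.5$. The case $r=1$ was examined numerically by Csáki and Randall [4] and by Brümmer, Fichet, Kraml and Singh [5], while the recent analysis [6] leaves $\mu$ and $B\mu$ free. Closest to our starting point is the work of Giudice and Roulet [7]. They derived the GUT scale inequalities that we use, and scanned their consequences for two values of the top mass.

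Here we replace the scans by inequalities valid for all values of the soft terms. In section 2 we recall the boundary conditions, which restrict $\mu$ and $B$ separately. In section 3 we solve the radiative breaking conditions exactly in the approximation of [4], which keeps only the top Yukawa coupling. We show that the region $r\approx1$ is empty and that $r$ and $\tan\beta$ bound each other. In section 4 we include the bottom and tau couplings. As in [3], we use one-loop evolution and minimize the tree level potential at the superpartner scale $Q$.

## 2 The $(SU(3))^3$ Boundary Conditions

Two higgs sectors, uncoupled in the superpotential, break $(SU(3))^3$ and leave a pair of massless doublets $P,\bar P$. In [3] the light down-type doublet is $P$, and the light up-type doublet is $\cos\alpha\,\bar P-\sin\alpha\,H''$, where $H''$ couples to the top quark. Supersymmetry breaking induces a superpotential term $b\,m_0P\bar P$, with $m_0$ the universal scalar mass. Eqs. (8)–(12) of [3] give, at $M_G$,

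$$|\mu_0|=|b|\,m_0\cos\alpha,\qquad \mu_{1,2}^2=m_0^2+|\mu_0|^2,\qquad \mu_3^2=|B_0\mu_0|=m_0^2(1+b^2)\cos\alpha. \tag{1}$$

We take (1), with $0\le\alpha<\pi/2$ and $\mu_0\ne0$, as the definition of the model. Eliminating $b$,

$$\mu_3^2=m_0^2\cos\alpha+\frac{|\mu_0|^2}{\cos\alpha},\qquad \mu_1^2-\mu_3^2=(1-\cos\alpha)\Big(m_0^2-\frac{|\mu_0|^2}{\cos\alpha}\Big). \tag{2}$$

Stability of the $D$-flat direction at $M_G$ requires $r\ge1$, which is the range studied in [3]. Since the top mass requires $\alpha\neq0$, eq. (2) implies

$$|B_0|\ge2m_0,\qquad |\mu_0|\le m_0. \tag{3}$$

These are instances of eqs. (13) and (27) of [7]. They are all that we shall need from the GUT sector. We note three points.

**i.** Every pair $\mu_0,B_0$ obeying (3) and $r\ge1$ comes from some $b$ and $\alpha$. Indeed, the first expression in (2) takes all values from $m_0^2+|\mu_0|^2$ to $2m_0|\mu_0|$ as $\cos\alpha$ runs from $|\mu_0/m_0|^2$ to $|\mu_0/m_0|$.

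**ii.** In minimal supergravity $b^2=1$, and (3) holds automatically. This includes $\alpha=0$, the case of the $SU(6)$ models.

**iii.** The scan of [3] computes $\mu_0$ and $B_0$ from low energy data and records $r$, without imposing (3). Its examples of large $r$ at small $\tan\beta$ arise where $B_0$ passes through zero, so they do not belong to the model.

## 3 Radiative Breaking and the Absence of $r\approx1$

From now on masses are in units of $m_0$. The universal gaugino mass is $M$, and the top trilinear coupling at $M_G$ is $A$. Both may be complex. Define

$$s=\frac{\alpha_G}{4\pi}\ln\frac{M_G^2}{Q^2},\qquad z_i=\frac{\alpha_i}{\alpha_G}=\frac1{1+b_is},\qquad Y_j=\frac{h_j^2}{g_G^2}\quad(j=t,b,\tau),$$

with $b_i=(\frac{33}5,1,-3)$, and let $c_i=(\frac{13}{15},3,\frac{16}3)$. A prime denotes $d/ds$. The gauge couplings enter through

$$K=z_2^{-3}z_1^{-1/11},\qquad \gamma=s\big(3z_2+\tfrac35z_1\big),\qquad g_H=\tfrac32(1-z_2^2)+\tfrac1{22}(1-z_1^2),$$

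$$E=\prod_i z_i^{-c_i/b_i},\qquad a=s\sum_ic_iz_i=\frac{sE'}{E},\qquad \Gamma=\sum_i\frac{c_i}{b_i}(1-z_i^2)=a+sa'.$$

Let $\Sigma_j$ be the sum of the soft squared masses of the three fields in the Yukawa coupling $j$, and put

$$L_j=\int_0^sY_j,\qquad J_j=\int_0^sY_jA_j,\qquad I_j=\int_0^sY_j(\Sigma_j+|A_j|^2).$$

We abbreviate $\ell=3L_b+L_\tau$, $J_d=3J_b+J_\tau$, $I_d=3I_b+I_\tau$ and $w=g_H|M|^2$. The one-loop equations [8], in the sign convention of [3], integrate to

$$\begin{aligned}
&Y_t=Y_t(0)\,E\,e^{-6L_t-L_b}, && A_t=A+aM-6J_t-J_b,\\
&\Sigma_t=3+\Gamma|M|^2-6I_t-I_b, && B=B_0+\gamma M-3J_t-J_d,\\
&m_{H_u}^2=1+w-3I_t, && m_{H_d}^2=1+w-I_d,\\
&U\equiv|\mu|^2=k|\mu_0|^2, && k=Ke^{-3L_t-\ell}.
\end{aligned}\tag{4}$$

With $\chi=\cot\beta<1$, $p=m_A^2\sin^2\beta$ and $\zeta=\frac12M_Z^2|\cos2\beta|$, the minimization conditions are

$$m_{H_d}^2+U=p+\zeta,\qquad m_{H_u}^2+U=p\chi^2-\zeta,\qquad |B\mu|=p\chi. \tag{5}$$

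We first write the known solution for the top sector [9] as a sum of terms of definite sign. Set

$$\rho=1-e^{-6L_t},\qquad \eta=3|J_t|,\qquad \mathcal A=A+aM-J_b.$$

Let $\langle\cdot\rangle$ be the average over $[0,s]$ with density proportional to $Y_te^{6L_t}\propto Ee^{-L_b}$. By (4), $J_t$ and $Z=I_t+6|J_t|^2$ satisfy

$$J_t'=Y_t(\mathcal A-6J_t),\qquad Z'=Y_t\big(3+\Gamma|M|^2-I_b+|\mathcal A|^2-6Z\big).$$

Hence $6J_t=\rho\langle\mathcal A\rangle$ and $6Z=\rho\langle3+\Gamma|M|^2-I_b+|\mathcal A|^2\rangle$. With $\mathrm{Var}\,\mathcal A=\langle|\mathcal A|^2\rangle-|\langle\mathcal A\rangle|^2$, this gives

$$3I_t=\frac\rho2\Big(3+\langle\Gamma\rangle|M|^2-\langle I_b\rangle+\mathrm{Var}\,\mathcal A\Big)+\frac{2(1-\rho)}\rho\,\eta^2. \tag{6}$$

**The exact solution.** For the rest of this section we drop $h_b$ and $h_\tau$, as is done in [4] for $\tan\beta<15$. Let $n=\langle a\rangle$. The identities $(sE)'=(1+a)E$ and $(saE)'=(\Gamma+a^2)E$ give $sE/\int_0^sE=1+n$ and

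$$\sigma\equiv\langle\Gamma\rangle+\mathrm{Var}\,a=a+n(a-n).$$

Writing $v=\sigma|M|^2$, we obtain from (4)–(6)

$$p=1+w+U-\zeta,\qquad p\chi^2+\frac\rho2(3+v)+\frac{2(1-\rho)}\rho\eta^2=1+w+U+\zeta, \tag{7}$$

$$|B_0|\le\frac{p\chi}{\sqrt U}+\eta+\gamma|M|. \tag{8}$$

The phases of $B$, $M$ and $3J_t=\frac\rho2(A+nM)$ are independent. A solution with given $s,\rho,\beta,\zeta,\mu_0,B_0$ therefore exists if and only if, for some $|M|$, eq. (7) gives $\eta^2\ge0$ and none of the four lengths in (8) exceeds the sum of the other three.

We apply this in the window

$$0.16\le s\le0.19,\qquad \rho\sin^2\beta\ge0.53,\qquad m_0\ge10M_Z. \tag{9}$$

The last condition gives $\zeta\le0.005$. For $M_G=2\times10^{16}$ GeV and the measured $\alpha_3$, the first covers $Q=1$–$10$ TeV. The second expresses the top mass. One has $\rho=[6sz_3/(1+n)]\,h_t^2/g_3^2$, where the bracket runs from about 0.84 to 1.0. The data give $h_t\sin\beta\approx0.8g_3$ at these scales [10], so $\rho\sin^2\beta$ lies between about 0.54 and 0.64.

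**Result 1.** *Every solution of (4) and (5) with $h_b=h_\tau=0$ that obeys (3) and (9) satisfies*

$$r>1.5,\qquad 0.7\,r^2<\tan\beta<1.8\,r^2,\qquad \tan\beta>2.6, \tag{10}$$

$$|\mu|<0.23\,m_0,\qquad |M|<0.78\,m_0,\qquad |\mu|<0.78\,m_A\cos\beta. \tag{11}$$

The proof has three steps. All decimal constants in it are values of the elementary functions displayed, rounded in the safe direction.

**Step 1: the gauge coefficients.** We claim that in the window

$$1.666<K<1.815,\qquad \sigma\ge3.2,\qquad g_H\le0.1313\,\sigma,\qquad \gamma^2\le0.0663\,\sigma. \tag{12}$$

The bounds on $K$ follow from its endpoint values. For the others we first show that $0.4a\le n\le0.6a$ for all $s\le0.19$. We have $sn'=(1+n)(a-n)$, and $n/a\to\frac12$ as $s\to0$. It suffices to check that the flow points inward on both boundaries.

At $n=0.4a$ we have $sn'=0.6a(1+0.4a)>0.4sa'$, because $sa'\le z_3a\le a(1+\frac9{16}a)$.

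At $n=0.6a$ the condition $sn'<0.6sa'$ reads

$$\Delta\equiv\sum c_iz_i^2-\tfrac23\sum c_iz_i-0.4s\Big(\sum c_iz_i\Big)^2>0.$$

Put $\nu=3z_2+\frac{13}{15}z_1$, so that $\nu\le\frac{58}{15}$ and $s\nu\le0.553$. Using $sz_3=(z_3-1)/3$,

$$\Delta=\tfrac{208}{135}z_3^2+\tfrac{32}{135}z_3-\tfrac{64}{45}\nu(z_3-1)+\sum_{i=1,2}c_iz_i\big(z_i-\tfrac23\big)-0.4s\nu^2.$$

The last two terms exceed $-0.10$ and $-0.86$ respectively. Thus $\Delta\ge1.54z_3^2-5.27z_3+4.54$, which is positive since its discriminant is negative.

It follows that $\sigma\ge a+0.24a^2$. Let $\xi=s/0.16\ge1$. The function $a/s$ is convex, with value above 13.264 and slope above 55.5 at $s=0.16$. Hence $a\ge2.122\,\xi^{5/3}$. The weighted arithmetic-geometric mean inequality then gives

$$\sigma\ge2.122\,\xi^{5/3}+1.08\,\xi^{10/3}\ge3.2\,\xi^2.$$

Finally, $g_H$ and $\gamma$ are concave and vanish at $s=0$, so

$$g_H\le0.42\,\xi,\qquad \gamma^2\le0.2121\,\xi^2. \tag{13}$$

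This proves (12).

**Step 2: $\mu$ must be small.** Note that $|\mu_0|\le1$ gives $U\le1.815\sqrt{1-\rho}$.

Suppose first that $\rho\ge0.7$, and let $T=1.005-\frac32\rho+U$. By (7) and (12),

$$p\chi^2+\frac{2(1-\rho)}\rho\eta^2+0.2187\,v\le T,\qquad p\le1+U+0.601\,T.$$

Applying the Cauchy–Schwarz inequality to (8),

$$|B_0|^2\le T\Big[\frac{1+U+0.601T}U+0.304\Big]+\frac{\rho\,T}{2(1-\rho)}.$$

With $q=\sqrt{1-\rho}$ we have $T/q^2\le1.5+1.815/q-0.495/q^2\le3.164$. The last term is therefore at most $1.582\rho$. The first term increases with $T$, and it increases with $U$ at fixed $U-T>0$. There are two cases.

- For $0.7\le\rho\le0.75$ we have $U\le0.995$ and $T\le U-0.045$, so $|B_0|^2\le2.74+1.19<4$.
- For $\rho\ge0.75$ we have $U\le0.91$ and $T\le U-0.12$, so $|B_0|^2\le2.32+1.59<4$.

Both contradict (3). Hence $\rho<0.7$.

Now insert $\rho\ge0.53(1+\chi^2)$ in the term $\frac\rho2(3+v)$ of (7). This yields

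$$\chi^2(p+0.795+0.265v)+\frac{2(1-\rho)}\rho\eta^2+0.1337\,v\le0.21+U. \tag{14}$$

The quantity $p^2/(p+0.795+0.265v)$ increases with $p$, and $p\le1+U+0.1313v$. At this upper value of $p$ it is a convex function of $(U,v)$. The allowed points lie in the quadrilateral $0\le U\le1.25$, $0\le v\le(0.21+U)/0.1337$. The function is below 0.61 at both vertices with $U=0$, and below 1.85 at both vertices with $U=1.25$. It is therefore at most $0.61+U$ throughout.

Cauchy–Schwarz applied to (8) and (14), with $0.0663/0.1337<\frac12$, now gives

$$|B_0|^2\le(0.21+U)\Big[\frac{0.61}U+\frac32+\frac\rho{2(1-\rho)}\Big]. \tag{15}$$

For $0.05\le U\le1$ use $\rho/[2(1-\rho)]\le\frac76$. The resulting bound is convex in $U$, with endpoint values below 3.87 and 3.97.

For $1\le U\le1.25$ use $\rho/[2(1-\rho)]\le1.65/U^2-\frac12$, which follows from $U\le1.815\sqrt{1-\rho}$. The bound is again convex, with endpoint values below 3.95 and 3.72.

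Since $|B_0|^2\ge4$, we conclude that

$$U<0.05. \tag{16}$$

**Step 3: consequences.** From $0.53\le\rho<0.7$ we have $0.9125<k<1.245$, and so $|\mu_0|^2<0.055$. Eq. (14) gives $v<1.945$, whence $w<0.256$ and $|M|<0.78$. With $p\ge0.995+U$ it also gives $\chi^2<0.26/1.84$, so $\tan\beta>2.6$.

By (15),

$$r^4=\frac{(k+U)^2}{kU|B_0|^2}\ge\frac{(k+U)^2}{k\,(0.21+U)(0.61+\frac83U)}.$$

In the allowed range the right side increases with $k$ and decreases with $U$. At $k=0.9125$, $U=0.05$ it exceeds 5.2. Hence $r>1.5$.

Next drop $p\chi^2$ from (7) and apply Cauchy–Schwarz once more:

$$|B-B_0|^2\le(\eta+\gamma|M|)^2\le\Big(1.055-\tfrac32\rho\Big)\Big[\frac\rho{2(1-\rho)}+\frac12\Big]\le\frac{0.26}{0.94}.$$

So $|B-B_0|<0.526$. With $|B_0|\ge2$ this implies $|B|>1.474$ and $0.737<|B/B_0|<1.263$. The last condition in (5) gives

$$\frac{\tan\beta}{r^2}=\frac p{1+|\mu_0|^2}\cdot\frac1{\sqrt k}\cdot\frac{|B_0|}{|B|}.$$

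The first factor is a weighted mean of $1+w-\zeta$ and $k$, with weights $1$ and $|\mu_0|^2$. It lies between 0.99 and 1.256. Since $0.955<\sqrt k<1.116$, the ratio $\tan\beta/r^2$ lies between 0.7 and 1.8.

Finally, $|\mu|=m_A\cos\beta\,\sqrt p/|B|$ with $p<1.306$, which gives the last inequality in (11). This proves Result 1. ∎

We add three remarks.

**i.** The lower bounds are close to optimal. Take $s=0.16$, $M=A=0$, $\zeta\to0$, $|B_0|=2$ and $|\mu|=0.185$. Then (5) and (7) are solved with $\rho\sin^2\beta=0.533$, $\tan\beta=2.80$ and $r=1.69$. The solution persists for small nonzero $M$.

**ii.** The model is confined to the small $\mu$ region known as the hyperbolic branch or focus point region [11]. By (2), $\cos\alpha\le(1+|\mu_0|^2)/r^2<0.47$, so the up-type higgs is mostly $H''$. Minimal supergravity with an exact pseudosymmetry has $r=1$, and so has no solution in the window (9) in this approximation. The case $\alpha=0$ with $|\mu_0|>m_0$, which is allowed in [4,5], is not constrained by our argument.

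**iii.** Some restriction on $Q$ is necessary. Take $s=\frac18$, corresponding to $Q\sim10^6$ GeV, with $\rho=0.53$, $\tan\beta=2$, $\zeta\to0$ and $|\mu_0|=1$. Then $K=1.504$, $g_H=0.347$, $\gamma=0.374$ and $1.97<\sigma<2$. The right side of (8) is 1.64 at $M=0$ and exceeds 2.05 at $|M|=1$. By continuity there is a solution with $|B_0|=2$, and it has $r=1$.

## 4 Large $\tan\beta$ and $r$

We now keep $h_b$ and $h_\tau$, with arbitrary $A_b$ and $A_\tau$ at $M_G$. We assume (3), the conditions on $s$ and $m_0$ in (9), and

$$\tan\beta\ge15,\qquad 0.53\le\rho\le0.72. \tag{17}$$

The upper limit leaves room for the slight increase of $\rho$ caused by $h_b$ at fixed top mass. At every scale between $Q$ and $M_G$ we also assume

$$h_b,h_\tau\le h_t\le1.9\,g_G,\qquad |A_b|^2\le3\Sigma_b,\qquad |A_\tau|^2\le3\Sigma_\tau. \tag{18}$$

The last two are the customary conditions against charge and colour breaking [12], in the form used in [4], here imposed along the whole flow.

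**Result 2.** *Under these assumptions, either $r<1.05$ or*

$$|\mu|\tan\beta<1.43\,m_0,\qquad \tan\beta<4.7\,r^2. \tag{19}$$

We first bound $\langle\Gamma\rangle$, whose density is now proportional to $Ee^{-L_b}$. The ratio of this density to $z_3^{3/2}$ has logarithmic derivative $\frac56z_3+\nu-Y_b$. This is positive, because $\frac56z_3+\nu>3.7$ and $Y_b\le3.61$. As $\Gamma$ is increasing, $\langle\Gamma\rangle$ is at least its average with density $z_3^{3/2}$, which is the uniform average in $u=\sqrt{z_3}$.

The colour part of $\Gamma$ averages in this way to $\frac{16}{45}(u+u^2+u^3+u^4-4)$. This is a power series in $s$ with positive coefficients, so its logarithmic slope increases with $s$. At $s=0.16$ its value exceeds 2.01 and its logarithmic slope exceeds 2. It is therefore at least $2.01\xi^2$.

The electroweak part is concave, vanishes at $s=0$, and has end value above 0.87. The average of the running variable is $su/(1+u)>0.58s$. This part therefore contributes at least 0.5.

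Thus $\langle\Gamma\rangle\ge2.01\xi^2+0.5$. Redefining $v=\langle\Gamma\rangle|M|^2$ and using (13),

$$w\le0.168\,v,\qquad \gamma^2|M|^2\le0.09\,v.$$

By (18), $I_b$ and $I_\tau$ are nondecreasing, so $\langle I_b\rangle\le I_d/3$. By (5), $I_d+p\le1+w+U$ and $3I_t\le1.005+w+U$. Dropping the variance in (6), we find

$$\frac{2(1-\rho)}\rho\eta^2+Nv\le T,\qquad N=0.472\rho-0.168,\qquad T=1.005-\tfrac43\rho+1.12\,U. \tag{20}$$

Condition (18) also gives $|A_j|^2\le\frac34(\Sigma_j+|A_j|^2)$ for $j=b,\tau$. Cauchy–Schwarz then yields $|J_d|^2\le\frac34\ell I_d$.

Choose $\lambda,\theta>0$ with $D\equiv\theta N-0.168\lambda>0$. The arithmetic-geometric mean inequality gives

$$|J_d|\le\lambda I_d+\frac{3\ell}{16\lambda},\qquad \eta\le\theta\,\frac{2(1-\rho)}\rho\eta^2+\frac\rho{8\theta(1-\rho)},\qquad \gamma|M|\le Dv+\frac{0.0225}D.$$

Adding these and using (20),

$$\lambda p+|B-B_0|\le\Phi\equiv\lambda(1+U)+\frac{3\ell}{16\lambda}+\theta T+\frac\rho{8\theta(1-\rho)}+\frac{0.0225}D. \tag{21}$$

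On the other hand, $2\le|B_0|\le p\chi/|\mu|+|B-B_0|$. Therefore $\Phi<2$ implies $|\mu|<\chi/\lambda$.

Suppose that $r\ge1.05$. By (3), $r^2\le(1+|\mu_0|^2)/(2|\mu_0|)$, so $|\mu_0|^2\le0.4074$ and $U\le0.74\,e^{-3L_t-\ell}$. By (18), $0\le\ell\le4L_t$.

When $U$ is replaced by this bound, or by a constant, $\Phi$ is convex in $(L_t,\ell)$. Indeed $U$, $-\rho$ and $\rho/(1-\rho)$ are convex, while $D$ is positive and concave. It is enough to evaluate $\Phi$ at the corners $\rho=0.53,\,0.72$ and $\ell=0,\,4L_t$. For constant $U$ only $\ell=4L_t$ matters. We do this three times, each row supplying the bound on $U$ for the next through $\chi\le\frac1{15}$. The entries are rounded upward.

| Bound on $U$ | $\lambda$ | $\theta$ | $\Phi$ at $\rho=0.53$ | $\Phi$ at $\rho=0.72$ | Conclusion |
|---|---|---|---|---|---|
| $0.74e^{-3L_t-\ell}$ | 0.2 | 1.1 | 1.78 ($\ell=0$), 1.97 ($\ell=4L_t$) | 1.25 ($\ell=0$), 1.73 ($\ell=4L_t$) | $\sqrt U<5\chi$ |
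| $1/9$ | 0.5 | 2 | 1.95 | 1.47 | $\sqrt U<2\chi$ |
| $4/225$ | 0.7 | 2.4 | 1.96 | 1.31 | $\sqrt U<\chi/0.7$ |

The last row is the first inequality in (19). With $\lambda=0.7$ it also gives

$$|\mu B_0|\le p\chi+|\mu|\,|B-B_0|\le\frac\chi\lambda\big(\lambda p+|B-B_0|\big)<\frac{2\chi}\lambda.$$

Hence $r^2\ge\sqrt k/|\mu B_0|>0.35\sqrt k\tan\beta$. Since $k\ge1.666\,(0.28)^{7/6}>0.377$, the second inequality in (19) follows. This proves Result 2. ∎

Outside the narrow band $r<1.05$, we thus have $r>1.78$ for all $\tan\beta\ge15$, and $r>3.2$ for $\tan\beta\ge50$. The corresponding limit in [3], obtained for a heavier top and without (3), was $r\gtrsim1.5$. We have not excluded the band $1\le r<1.05$ at large $\tan\beta$.

## 5 Conclusions

The pseudogoldstone boundary conditions of $(SU(3))^3$ restrict $\mu_0$ and $B_0$ separately, and radiative breaking turns these restrictions into a gap in $r$. For the measured top mass and superpartners of 1–10 TeV, there is no solution with $1\le r\le1.5$ when the bottom and tau couplings are negligible. At large $\tan\beta$ the interval $1.05\le r\le1.78$ is excluded under (17) and (18). In the first regime $\tan\beta/r^2$ lies between 0.7 and 1.8, and the higgsinos must satisfy the testable inequality $|\mu|<0.78\,m_A\cos\beta$.

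These statements hold for all values and phases of the gaugino mass and trilinear couplings, subject to (18) at large $\tan\beta$. They are exact consequences of the one-loop equations. Two-loop and threshold corrections are not included. They could shift the constants, and also the superpartner scale above which solutions with $r\approx1$ reappear.
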